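\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\Lie}{\mbox{\pounds}}

\begin{document}

\title{Gauge variations and the covariant Clebsch variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Gay-Balmaz's theorem that the critical
sections of the covariant Clebsch variational principle solve the covariant
Euler-Poincar\'e equations. The action is tested on gauge transformations,
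which leave its Lagrange multiplier term unchanged, and one integration by
parts gives the result. The proof uses no stationarity conditions, no fiber
coordinates, and no brackets of vector fields. The construction of Clebsch
variables for the covariant Lie-Poisson equations follows, for an arbitrary
Hamiltonian. The argument is global and applies to any connection invariant
under the action. We show that this invariance, which is implicit in the
original proof, cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

The Euler-Poincar\'e equations on a Lie algebra can be derived from an
unconstrained variational principle if auxiliary variables are allowed. One
lets the group act on a manifold and requires, by means of a Lagrange
multiplier, that a curve in this manifold be transported by the Lie algebra
variable. This is the \textit{Clebsch variational principle}. It comes from
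fluid dynamics, and its relation with momentum maps and reduction was
explained in \cite{MaWe1983}, \cite{CeMa1987}. General actions are treated in
\cite{CoHo2009}, \cite{GBRa2011}.

Gay-Balmaz \cite{GB2013} extended this principle to field theories. His main
theorem \cite[Theorem 3.8]{GB2013} states that the Lie algebra valued part of
a critical section solves the \textit{covariant Euler-Poincar\'e equations} of
\cite{CaRaSh2000}. Its Hamiltonian form \cite[Theorems 3.7 and 3.10]{GB2013}
provides \textit{covariant Clebsch variables} for the covariant Lie-Poisson
equations.

The proof in \cite{GB2013} proceeds by elimination, as does that of
\cite[Theorem 12]{CoHo2009} in mechanics. One derives three stationarity
conditions, differentiates one of them, substitutes the other two, recognizes
a Jacobi-Lie bracket in the result, and converts it into a Lie algebra bracket.
For free actions, reduced Hamiltonian field equations have also been obtained
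by computing a covariant Poisson bracket, \cite{CaMa2003}, \cite{BeCa2022}.
In mechanics there is a shortcut, recalled in \cite[\S2.1]{GB2013} from
\cite{GBRa2011}: one integrates the control to a curve in the group and uses
the equivariance of the momentum map. It does not extend directly to fields,
because the control need not be flat and only the divergence of the multiplier
is prescribed.

\medskip

Our first goal is to prove the theorem without any elimination. We move the
auxiliary fields by a group element that depends on the base point, and we
move the control by the corresponding gauge transformation. The multiplier
term does not change, so the Lagrangian term must be stationary by itself.
This is already the weak form of the Euler-Poincar\'e equations. Our second
goal is to identify the hypothesis on the connection under which the theorem
holds.

The mechanism is classical. It is the one by which gauge invariance gives the
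covariant conservation of a current, in Noether's second theorem
\cite{No1918} and in the theory of minimal coupling \cite{Ut1956}. The
variation of the control that we use is the usual constrained variation of
Euler-Poincar\'e theory, \cite{CaRaSh2000}. Closely related ideas appear in
\cite{CeMa1987} and \cite{GBHoRa2009}, where Clebsch principles in mechanics
are obtained by reducing Hamilton's principle, and in \cite{DiRu2019}, where
the Clebsch constraint expression serves as the velocity in gauge theories.
Our contribution is to apply this mechanism to the covariant Clebsch
principle, which to our knowledge has not been done before.

\paragraph{Plan of the paper.} Section \ref{Sec_2} fixes the notation.
In Section \ref{Sec_3} we recall the variational principle and prove the main
result, Theorem \ref{main}. We then deduce its Hamiltonian form and examine
the role of the connection. Section \ref{Sec_4} contains examples. No result
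of \cite{GB2013} is used in the proofs. Its statements are quoted with the
numbering of the arXiv version.

\section{Preliminaries}\label{Sec_2}

This section collects the standard definitions needed to state the results.

\subsection{Jet bundles and momentum maps}

\paragraph{Dual jet bundles.} Let $Y\to X$ be a fiber bundle over an oriented
manifold of dimension $n+1$, with vertical bundle $VY$ and local coordinates
$(x^\mu,y^A)$. For $y\in Y_x$, the jet space $J^1_yY$ consists of the tangent
maps $T_x\phi$ of the local sections $\phi$ with $\phi(x)=y$. The \textit{dual
jet bundle} and the \textit{restricted dual jet bundle} have the fibers
\[
J^1_yY^\star=\operatorname{Aff}(J^1_yY,\Lambda^{n+1}_xX),\qquad
\Pi_y=L\big(L(T_xX,V_yY),\Lambda^{n+1}_xX\big),
\]
and the coordinates $(x^\mu,y^A,p^\mu_A,\pi)$ and $(x^\mu,y^A,p^\mu_A)$,
respectively. The canonical form on $J^1Y^\star$ is
$\Theta=p^\mu_A\,dy^A\wedge d^nx_\mu+\pi\,d^{n+1}x$, where
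$d^nx_\mu=\mathbf{i}_{\partial_\mu}d^{n+1}x$. Thus a section $z$ of
$J^1Y^\star\to X$ covering $\phi$ satisfies
\begin{equation}\label{taut}
z^*\Theta=(p^\mu_A\partial_\mu\phi^A+\pi)\,d^{n+1}x=\langle z,T\phi\rangle .
\end{equation}

\paragraph{Group actions.} Let $\Phi$ be a left action on $Y$ of a Lie group
$\mathcal G$, covering the identity on $X$. We write $gy=\Phi_g(y)$. The
generator of $\xi\in\g$ is the vertical vector field
$\xi_Y=\xi^A\partial_A$ whose flow is $\Phi_{\exp t\xi}$. Differentiating
$(g\exp(t\xi)g^{-1})gy=g\exp(t\xi)y$ at $t=0$ gives
\begin{equation}\label{equiv}
(\Ad_g\xi)_Y(gy)=T\Phi_g\big(\xi_Y(y)\big).
\end{equation}
The action lifts to $\Pi$ by
$\langle g\omega,b\rangle:=\langle\omega,T\Phi_g^{-1}\circ b\rangle$.
For $\sigma\in L(T_xX,\g)$, we denote by $\sigma_Y(y)\in L(T_xX,V_yY)$ the map
$v\mapsto(\sigma(v))_Y(y)$. The \textit{covariant momentum map}
$\jj:\Pi\to L(L(TX,\g),\Lambda^{n+1}X)$ is defined by
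\[
\langle\jj(\omega),\sigma\rangle:=\langle\omega,\sigma_Y(y)\rangle,
\qquad\omega\in\Pi_y .
\]

The group may be infinite dimensional, provided it has an exponential map.
In that case equations in $\g^*$ are read after pairing with a fixed
$\xi\in\g$, and the functional derivatives that we write are assumed to exist
and to be smooth.

\paragraph{Connections.} An Ehresmann connection is a projection
$\gamma:TY\to VY$, locally
$\gamma=(dy^A+\gamma^A_\mu dx^\mu)\otimes\partial_A$. Its pull-back is
$\Phi_g^*\gamma=T\Phi_g^{-1}\circ\gamma\circ T\Phi_g$, and its Lie derivative
is
\begin{equation}\label{Lie}
\Lie_{\xi_Y}\gamma
=\left.\frac{d}{dt}\right|_{t=0}\Phi_{\exp t\xi}^*\gamma
=\big(\partial_\mu\xi^A+\xi^B\partial_B\gamma^A_\mu
-\gamma^B_\mu\partial_B\xi^A\big)\,dx^\mu\otimes\partial_A .
\end{equation}
We say that $\gamma$ is \textit{invariant along} a section $\phi$ if
$\Lie_{\xi_Y}\gamma$ vanishes on the image of $\phi$ for all $\xi\in\g$.

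\subsection{Covariant Euler-Poincar\'e and Lie-Poisson equations}

Fix an open set $U\subset X$ with compact closure and piecewise smooth
boundary. All sections are smooth and defined on $\bar U$. For sections
$\sigma=\sigma_\mu dx^\mu$ of $L(TX,\g)$ and
$\nu=\partial_\mu\otimes\nu^\mu\otimes d^{n+1}x$ of
$L(L(TX,\g),\Lambda^{n+1}X)$, the $\g^*$-valued forms $\dv\nu$ and
$\ad^*_\sigma\nu$ are defined by
\[
\langle\dv\nu,\xi\rangle=\partial_\mu\langle\nu^\mu,\xi\rangle\,d^{n+1}x,
\qquad
\langle\ad^*_\sigma\nu,\xi\rangle
=\langle\nu^\mu,[\sigma_\mu,\xi]\rangle\,d^{n+1}x .
\]
For $f\in C^\infty_c(U)$ and $\xi\in\g$, an integration by parts gives
\begin{equation}\label{parts}
\int_U\big\langle\nu,\dd f\,\xi+f[\xi,\sigma]\big\rangle
=-\int_Uf\,\big\langle\dv\nu+\ad^*_\sigma\nu,\xi\big\rangle .
\end{equation}

A \textit{Lagrangian density} $\ell$ and a \textit{Hamiltonian density} $h$
are smooth maps from $L(TX,\g)$ and $L(L(TX,\g),\Lambda^{n+1}X)$,
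respectively, to $\Lambda^{n+1}X$, covering the identity. They may depend on
$x$ and need only be defined over $\bar U$. Their fiber derivatives are
denoted $\delta\ell/\delta\sigma$ and $\delta h/\delta\nu$. The
\textit{covariant Euler-Poincar\'e equations} and the \textit{covariant
Lie-Poisson equations} are
\begin{align}
\dv\frac{\delta\ell}{\delta\sigma}
+\ad^*_\sigma\frac{\delta\ell}{\delta\sigma}&=0,\label{EP}\\
\dv\nu+\ad^*_{\delta h/\delta\nu}\nu&=0.\label{LP}
\end{align}
We call $\ell$ \textit{hyperregular} if
$\sigma\mapsto\nu=\delta\ell/\delta\sigma$ is a diffeomorphism. Its Legendre
transform $h(\nu)=\langle\nu,\sigma\rangle-\ell(\sigma)$ then satisfies
$\delta h/\delta\nu=\sigma$.

\section{The covariant Clebsch variational principle}\label{Sec_3}

\subsection{Definition of the principle}

Fix a connection $\gamma$ and a Lagrangian density $\ell$. The fields are the
pairs $\psi=(\omega,\sigma)$, where $\omega$ is a section of $\Pi\to X$ and
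$\sigma$ is a section of $L(TX,\g)$. We always denote by $\phi$ the section of
$Y$ covered by $\omega$.

In \cite[Definition 3.3]{GB2013} the action is
$\int_U\psi^*\mathsf e^*\Theta$, where the $J^1Y^\star$-valued map $\mathsf e$
is given by
\[
\langle\mathsf e(\omega,\sigma),a\rangle
=\langle\omega,\gamma\circ a\rangle-\langle\jj(\omega),\sigma\rangle
+\ell(\sigma),\qquad a\in J^1_yY .
\]
By \eqref{taut}, the integrand is this expression evaluated at $a=T\phi$.
Since $\gamma$ fixes vertical vectors, the definition reads as follows.

\begin{definition}[Covariant Clebsch variational principle]
A section $\psi=(\omega,\sigma)$ is critical if the action
\begin{equation}\label{action}
S_\ell(\omega,\sigma)=\int_U\ell(\sigma)
+\big\langle\omega,\gamma\circ\big(T\phi-\sigma_Y(\phi)\big)\big\rangle
\end{equation}
is stationary under all smooth variations of $\psi$ that keep
$\phi|_{\partial U}$ fixed.
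\end{definition}

We refer to the second term of the integrand as the \textit{multiplier term}.

\subsection{The covariant Euler-Poincar\'e equations}

\begin{theorem}\label{main}
If $(\omega,\sigma)$ is critical and $\gamma$ is invariant along $\phi$, then
$\sigma$ solves the covariant Euler-Poincar\'e equations \eqref{EP}.
\end{theorem}
\textbf{Proof.} Take $\xi\in\g$ and $f\in C_c^\infty(U)$. Put
$g=\exp(\varepsilon f\xi)$ and consider the variation
\[
\omega_\varepsilon=g\omega,\qquad\phi_\varepsilon=g\phi,\qquad
\sigma_\varepsilon=\Ad_g\sigma+\varepsilon\,\dd f\,\xi ,
\]
which is trivial outside the support of $f$. At each $x$, with $\Phi_g$
standing for $\Phi_{g(x)}$, the chain rule and \eqref{equiv} give
\begin{align*}
T\phi_\varepsilon&=T\Phi_g\circ T\phi
+\varepsilon\,\dd f\,\xi_Y(\phi_\varepsilon),\\
(\sigma_\varepsilon)_Y(\phi_\varepsilon)&=T\Phi_g\circ\sigma_Y(\phi)
+\varepsilon\,\dd f\,\xi_Y(\phi_\varepsilon).
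\end{align*}
The last terms cancel in the difference, so the multiplier term of
$(\omega_\varepsilon,\sigma_\varepsilon)$ equals
\begin{equation}\label{mult}
\big\langle\omega,(\Phi_g^*\gamma)\circ\big(T\phi-\sigma_Y(\phi)\big)\big\rangle .
\end{equation}
By invariance, its derivative at $\varepsilon=0$ vanishes. Hence only $\ell$
contributes to the variation of the action, and by \eqref{parts}
\[
0=\int_U\Big\langle\frac{\delta\ell}{\delta\sigma},
\dd f\,\xi+f[\xi,\sigma]\Big\rangle
=-\int_Uf\,\Big\langle\dv\frac{\delta\ell}{\delta\sigma}
+\ad^*_\sigma\frac{\delta\ell}{\delta\sigma},\xi\Big\rangle .
\]
Since $f$ and $\xi$ are arbitrary, \eqref{EP} follows. $\qquad\blacksquare$

\begin{remark}[Relation with the original statement]{\rm
Theorem 3.8 of \cite{GB2013} is stated on a small open set $U$, for the
locally trivial connection $\gamma^A_\mu=0$. Its proof also uses, tacitly,
that the generators do not depend on $x$ in the chosen trivialization. Indeed,
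for a map $\xi:\bar U\to\g$, the symbol $\xi^A_{,\mu}$ denotes there both the
generator of $\partial_\mu\xi$ and the $x^\mu$-derivative of the generator of
$\xi(x)$. By \eqref{Lie}, this assumption says exactly that the trivial
connection is invariant. Proposition \ref{sharp} below shows that the
statement is false without it. Theorem \ref{main} therefore contains the
original theorem in every trivialization in which the latter is valid. In
addition, it requires neither that $U$ be small nor that $\gamma$ be flat.}
\end{remark}

\subsection{Hamiltonian formulation and Clebsch variables}

Given a Hamiltonian density $h$, the \textit{collective Hamiltonian section}
$\mathsf h:\Pi\to J^1Y^\star$ is defined by
$\langle\mathsf h(\omega),a\rangle
=\langle\omega,\gamma\circ a\rangle-h(\jj(\omega))$.
Write it locally as $\pi=-h_{loc}(x,y,p)$. By \eqref{taut}, its action
functional is
\[
S_h(\omega)=\int_U\omega^*\mathsf h^*\Theta
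=\int_U\langle\omega,\gamma\circ T\phi\rangle-h(\jj(\omega)),
\]
with local integrand $(p^\mu_A\partial_\mu\phi^A-h_{loc})\,d^{n+1}x$. Thus
$\omega$ is critical for $S_h$, with $\phi|_{\partial U}$ fixed, if and only
if it solves the \textit{covariant Hamilton equations}
\begin{equation}\label{Ham}
\partial_\mu\phi^A=\frac{\partial h_{loc}}{\partial p^\mu_A},\qquad
\partial_\mu p^\mu_A=-\frac{\partial h_{loc}}{\partial y^A}.
\end{equation}

The next result contains \cite[Theorems 3.7 and 3.10]{GB2013}, the latter with
the hypothesis on $\gamma$ made explicit and without hyperregularity.

\begin{theorem}[Covariant Clebsch variables]\label{Clebsch}\mbox{}
\begin{itemize}
\item[\rm (1)] Let $\ell$ be hyperregular, with Legendre transform $h$. Then
$(\omega,\sigma)$ is critical if and only if $\omega$ solves \eqref{Ham} and
$\sigma=\frac{\delta h}{\delta\nu}(\jj(\omega))$.
\item[\rm (2)] Let $h$ be any Hamiltonian density. If $\omega$ solves
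\eqref{Ham} and $\gamma$ is invariant along $\phi$, then $\nu=\jj(\omega)$
solves the covariant Lie-Poisson equations \eqref{LP}.
\end{itemize}
\end{theorem}
\textbf{Proof.} For any $\ell$ and $h$ we have
$S_\ell-S_h=\int_U\ell(\sigma)-\langle\nu,\sigma\rangle+h(\nu)$, with
$\nu=\jj(\omega)$. The first variation of this difference vanishes at
$(\omega,\sigma)$ whenever
\begin{equation}\label{Leg}
\frac{\delta\ell}{\delta\sigma}=\nu\qquad\text{and}\qquad
\frac{\delta h}{\delta\nu}=\sigma .
\end{equation}
Under \eqref{Leg}, therefore, $(\omega,\sigma)$ is critical if and only if
$\omega$ solves \eqref{Ham}.

(1) Here the two relations in \eqref{Leg} are equivalent. A critical section
satisfies the first one, as is seen by varying $\sigma$ alone in
\eqref{action}. So both conditions in (1) imply \eqref{Leg}, and they are
equivalent.

(2) For the given solution, put $\sigma:=\delta h/\delta\nu$ and take the
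linear Lagrangian density $\ell(\eta):=\langle\nu(x),\eta\rangle$,
$\eta\in L(T_xX,\g)$. Then \eqref{Leg} holds, so $(\omega,\sigma)$ is
critical. Theorem \ref{main} gives \eqref{EP}, which for this $\ell$ is
\eqref{LP}. $\qquad\blacksquare$

\subsection{The role of the connection}

The same variation shows what happens when $\gamma$ is not invariant.

\begin{proposition}\label{sharp}\mbox{}
\begin{itemize}
\item[\rm (1)] For any connection $\gamma$, every critical section satisfies
\[
\Big\langle\dv\frac{\delta\ell}{\delta\sigma}
+\ad^*_\sigma\frac{\delta\ell}{\delta\sigma},\xi\Big\rangle
=\big\langle\omega,(\Lie_{\xi_Y}\gamma)\circ T\phi\big\rangle,
\qquad\xi\in\g .
\]
\item[\rm (2)] Consider a chart of $Y$ in which $\gamma^A_\mu=0$. The
equations \eqref{EP} hold for all $\ell$, all $U$, and all critical sections
with $\phi$ in this chart, if and only if $\partial_\mu\xi^A=0$ for all
$\xi\in\g$.
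\end{itemize}
\end{proposition}
\textbf{Proof.} (1) By \eqref{Lie}, $\Lie_{\xi_Y}\gamma$ annihilates vertical
vectors. The derivative of \eqref{mult} at $\varepsilon=0$ is therefore
$f\langle\omega,(\Lie_{\xi_Y}\gamma)\circ T\phi\rangle$. Keeping this term in
the proof of Theorem \ref{main} gives the formula.

(2) The condition is sufficient by \eqref{Lie} and Theorem \ref{main}.
Conversely, fix a point $(x_0,y_0)$ of the chart and a small ball $U$ around
$x_0$. Take $\phi^A=y_0^A$, arbitrary constants $p^\mu_A$, $\sigma=0$, and
$\ell(\eta)=\langle\jj(\omega(x)),\eta\rangle$. In the first variation of
\eqref{action} the terms in $\delta\sigma$ cancel, leaving
$\int_Up^\mu_A\,\partial_\mu\delta\phi^A\,d^{n+1}x=0$. So this section is
critical. For it, \eqref{EP} reads $p^\mu_A\,\partial_\mu\xi^A(x,y_0)=0$ for
all $\xi$, and the $p^\mu_A$ are arbitrary. $\qquad\blacksquare$

\section{Examples}\label{Sec_4}

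\subsection{Trivial fiber bundles}

Let $Y=X\times Q$, with $\mathcal G$ acting on the factor $Q$ alone. The
trivial connection is invariant. Writing $\phi(x)=(x,q(x))$, the principle
becomes
\[
\delta\int_U\ell(\sigma)+\langle\omega,\dd q-\sigma_Q(q)\rangle=0,
\]
and Theorems \ref{main} and \ref{Clebsch} apply on every $U$. All the examples
of \cite[\S4]{GB2013} are built on such product actions.

\subsection{An action with no invariant connection}

Let $X=\mathbb R$ and $Y=\mathbb R\times\mathbb R$, and let
$\mathcal G=\mathbb R$ act by $\Phi_a(x,y)=(x,y+ax)$. With the trivial
connection and $\ell=\frac12\sigma^2dx$, the action is
\[
\int_U\Big(\frac12\sigma^2+p\,(y'-x\sigma)\Big)dx ,
\]
and its critical sections are the solutions of $y'=x\sigma$, $p'=0$,
$\sigma=xp$. One of them is $p=1$, $\sigma=x$, $y=x^3/3$. The
Euler-Poincar\'e equation $\sigma'=0$ fails on every interval. Instead
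$\sigma'=p$, in agreement with Proposition \ref{sharp}. The Lie-Poisson
equation $\nu'=0$ fails as well, since $\nu=xp$.

For a general connection and $\xi=1$, the coefficient in \eqref{Lie} is
$1+x\,\partial_y\gamma^1_0$, which equals $1$ over $x=0$. So no change of
trivialization produces an invariant connection near $x=0$.

\subsection{Singular solutions of covariant EPDiff equations}

The proof of Theorem \ref{main} uses no fiber coordinates, so it also applies
to spaces of mappings. Let $S$ and $M$ be compact manifolds without boundary,
let $X=\mathbb R^{n+1}$, and let $\mathcal G=\operatorname{Diff}(M)$ act by
composition on $Q=\operatorname{Emb}(S,M)$. The fields are a smooth family
$\mathbf Q(x,s)$ of embeddings and smooth covector densities
$\boldsymbol\omega^\mu(x,s)$ along it. The pairing now includes an integration
over $S$, and \eqref{mult} is obtained for each $s\in S$ separately. The
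momentum map is the singular one of \cite{HoMa2004},
\[
\langle\nu^\mu,\xi\rangle
=\int_S\boldsymbol\omega^\mu(x,s)\cdot\xi(\mathbf Q(x,s)),
\qquad\xi\in\mathfrak X(M).
\]
Take $h(\nu)=\frac12\sum_\mu c_\mu\langle\nu^\mu,G\nu^\mu\rangle\,d^{n+1}x$,
where the $c_\mu$ are constants and $G$ is a symmetric operator with smooth
kernel. Then the vector fields $\sigma_\mu=c_\mu G\nu^\mu$ (no sum) are smooth.
On $\mathfrak X(M)$ we have $[\sigma_\mu,\xi]=-\Lie_{\sigma_\mu}\xi$. By
Theorem \ref{Clebsch}(2), every solution of the covariant Hamilton equations
therefore satisfies
\[
\partial_\mu\langle\nu^\mu,\xi\rangle
=\langle\nu^\mu,\Lie_{\sigma_\mu}\xi\rangle
\qquad\text{for all }\xi\in\mathfrak X(M).
\]
This is the weak form of the covariant EPDiff equations
$\partial_\mu\nu^\mu+\Lie_{\sigma_\mu}\nu^\mu=0$ of \cite[\S4.4]{GB2013}.
Kernels that are not smooth, such as that of the $H^1$ norm, raise a separate
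question of regularity, which we do not consider.

\end{document}
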